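\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{{\mathbb C}P^n}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fp}{\mathfrak p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{qu}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Finiteness theorems for the log term]{Finiteness theorems for the log
term of the Bergman and Szeg\H o kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
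\maketitle
\tableofcontents

\section{Introduction}

A condition on the singularity of a reproducing kernel is a system of partial
differential equations for the underlying geometry. The best known example in
several complex variables is the vanishing of the log term of the Bergman
kernel. In $\C^2$ the only local solution is the sphere. In higher dimensions
there are other solutions, and one is faced with infinitely many nonlinear
equations of increasing order.

In this paper we show that, in every dimension, the local solutions of this
system form a finite dimensional family. We assume no symmetry, no
compactness, and no closeness to a model. We prove the same for the Szeg\H o
kernel. As an application, we show that the conjecture of Lu and Tian on $\cp$
holds as soon as the metric osculates the Fubini--Study metric to a fixed
finite order at one point.

The setting is the following. Let $\Sigma$ be a smooth strictly pseudoconvex
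hypersurface in $\C^{n+1}$. Near each of its points, $\Sigma$ is part of the
boundary of a bounded strictly pseudoconvex domain $\{\rho>0\}$. By
\cite{F1,BS}, the Bergman kernel of this domain has on the diagonal the form
\[
B=\frac{U}{\rho^{n+2}}+V\log\rho ,
\]
where $U$ and $V$ are smooth up to the boundary, and the Taylor series of $V$
along $\Sigma$ depends only on $\Sigma$. We say that $\Sigma$ has \emph{zero
log term} if $V$ vanishes to infinite order along $\Sigma$. The same definition
applies to the Szeg\H o kernel of Fefferman's invariant measure \cite{F2}.

Now let $(M,\omega)$ be a K\"ahler manifold of dimension $n$. Locally $\omega$
is the curvature of a Hermitian line bundle $L$, and the unit circle bundle of
$L^*$ is strictly pseudoconvex. Lu and Tian \cite{LT} studied its Szeg\H o
kernel for the measure $\omega^n\wedge d\theta$. They proved that if the log
term is zero, then the coefficients $a_k$ of the Tian--Yau--Zelditch expansion
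vanish for $k>n$. The converse was proved in \cite{EXX2,PS}, and the analogue
for the Bergman kernel in \cite{EXX1}. Thus having zero log term, for either
kernel, is a local property of $\omega$. There are two central conjectures.

\begin{qu}[Ramadanov \cite{Ra}]
If the boundary of a bounded strictly pseudoconvex domain in $\C^{n+1}$ has
zero Bergman log term, then it is locally spherical.
\end{qu}

\begin{qu}[Lu--Tian \cite{LT}]
A K\"ahler metric on $\cp$ in the Fubini--Study class with zero Szeg\H o log
term is the pull-back of $\omega_{FS}$ by an automorphism.
\end{qu}

Both are known for $n=1$. For the first, Graham and Burns \cite{Gr} and Boutet
de Monvel \cite{BdM} proved that the local condition $V=O(\rho^2)$ already
forces $\Sigma$ to be spherical. The second is \cite[Theorem 1.1]{LT}.

For $n>1$ the local statement is false. Engli\v s and Zhang \cite{EZ} showed
that circle bundles over compact Hermitian symmetric spaces have zero log term,
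and further examples are given in \cite{ALZ,EXX1,EXX2,LS}. The positive results
known to us concern perturbations of compact models. Hirachi \cite{Hi} treated
real ellipsoids close to the ball; for other domains close to the ball see
\cite[Remark 2.3]{CE}. Lu and Tian proved their conjecture for metrics whose
potential is $C^{2n+4}$ close to the standard one on all of $\cp$. Their
theorem was recently extended to compact Hermitian symmetric spaces by Loi,
Palmieri and Zuddas \cite{LPZ} for the Szeg\H o kernel, and by Lu and Shi
\cite{LS} for the Bergman kernel. None of these works bounds the size of the
set of local solutions.

Our first result concerns circle bundles. Recall \cite{Bo} that a real analytic
K\"ahler metric has near each point a potential in \emph{Bochner form},
\[
\ph=|z|^2+\sum_{p,q\ge2}\ph_{pq},
\]
where $\ph_{pq}$ has bidegree $(p,q)$ in $(z,\bar z)$. It is unique up to a
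unitary change of coordinates. Metrics with zero log term are real analytic
(see \S\ref{s:circle}).

\begin{theorem}[The case of circle bundles]\label{t:circle}
Let $\ph$ be the Bochner form of a germ of K\"ahler metric with zero Szeg\H o
(resp.\ Bergman) log term. Then there is an integer $N$ with the following
property. If $\ph'$ is the Bochner form of another germ with zero Szeg\H o
(resp.\ Bergman) log term, and $\ph'-\ph=O(|z|^N)$, then $\ph'=\ph$.
\end{theorem}

\begin{cor}\label{c:LT}
There is an integer $N(n)$ with the following property. Let $\omega$ be a
K\"ahler metric in the Fubini--Study class of $\cp$ with zero Szeg\H o or
Bergman log term. Suppose that at one point the holomorphic sectional curvature
is constant and the covariant derivatives of the curvature tensor of orders
$1,\dots,N(n)$ vanish. Then $\omega$ is the pull-back of $\omega_{FS}$ by an
automorphism.
\end{cor}

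A germ of a general hypersurface is described by its Chern--Moser normal form
\cite{CM}, which has infinitely many free coefficients. Our main theorem says
that the vanishing of the log term leaves only finitely many parameters.

\begin{theorem}\label{t:main}
For every $n\ge1$ there are integers $d(n)$ and $\ell(n)$ such that the
following holds for smooth strictly pseudoconvex hypersurfaces in $\C^{n+1}$,
both for the Bergman kernel and for the invariant Szeg\H o kernel.
\begin{enumerate}
\item For every $r$, the $r$-jets of the Chern--Moser normal forms of all germs
with zero log term lie in a real algebraic set of dimension at most $d(n)$.
\item If $V=O(\rho^{\ell(n)})$ along a hypersurface, then it has zero log term.
\end{enumerate}
The same holds for germs of $n$-dimensional K\"ahler metrics with zero Szeg\H o
or Bergman log term, with the Bochner form in place of the Chern--Moser form.
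\end{theorem}

The point of (1) is that $d(n)$ does not depend on $r$. It takes the place, in
all dimensions, of the local theorem of Graham, Burns and Boutet de Monvel. For
$n>1$ one cannot ask for finitely many solutions, since products of curves of
arbitrary constant curvatures have zero log term \cite{EXX2}. We do not prove
either of the two conjectures, and our $d(n)$ is not effective. What the
theorem gives is that the boundary germs of all possible counterexamples lie in
one finite dimensional family.

Theorem \ref{t:main} may be compared with \cite[Theorem 1.3]{LT}, where
ellipticity on a compact manifold confines the infinitesimal deformations to a
finite dimensional space. Locally no linear argument can work. At the flat
metric, every harmonic function solves all the linearized equations. Moreover
the theorem is false in indefinite signature (Remark \ref{r:indef}). The
finiteness comes from the sign of the \emph{quadratic} terms. Second variations
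were used before by Hirachi \cite{Hi} for ellipsoids, and by Lu and Shi
\cite{LS} to exclude finitely many directions at a compact symmetric space.
Here we have to exclude all deformations of high order at an unknown solution.

The paper is organized as follows. In \S\ref{s:eq} we write the vanishing of
the log term as a system $A_k=0$ of algebraic differential equations. In
\S\ref{s:top} we compute the top order parts of the linear and quadratic terms
of $A_k$.

The two key steps are in \S\ref{s:comb} and \S\ref{s:elim}. In \S\ref{s:comb}
we prove that a third difference in $k$ of the quadratic terms is a sum of
squares on polyharmonic polynomials of large degree. This is a combinatorial
statement about the flat model. At a curved solution the linear terms are much
larger than the quadratic ones, and we know only their principal symbols. In
\S\ref{s:elim} we remove them exactly, by an Artin--Rees argument in the ring
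of differential operators.

Theorem \ref{t:circle} follows in \S\ref{s:circle}. For a general hypersurface
the method controls only the directions of the contact distribution. In
\S\ref{s:main} we pass to a generic solution, in the sense of differential
algebra, and recover the missing direction from Gabber's theorem \cite{Ga} on
characteristic varieties.

\section{The equations of zero log term}\label{s:eq}

We treat all the kernels together by means of a parameter
\[
\kappa\in\Big\{0,\ \frac1{n+2},\ 1\Big\}.
\]
The value $0$ belongs to the Bergman kernel, $1/(n+2)$ to the invariant
Szeg\H o kernel, and $1$ to the Szeg\H o kernel of Lu and Tian. The
\emph{excess} of a product of derivatives of $\ph$ of orders
$j_1,\dots,j_e\ge2$ is the number $\sum(j_i-2)$.

Let $\ph(z,\bar z)$ be a K\"ahler potential on a small ball, and
$g=(\ph_{j\bar l})$. Let $B_m$ be the Bergman kernel, on the diagonal, of the
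weight $e^{-m\ph}(\det g)^\kappa$. Then \cite{Ze,Ca,Lu,En,BBS}
\begin{equation}\label{e:tyz}
B_m\,e^{-m\ph}(\det g)^{\kappa-1}\sim
\Big(\frac m\pi\Big)^n\sum_{k\ge0}a_k[\ph]\,m^{-k},\qquad a_0=1 .
\end{equation}
Here $a_k$ is a scalar invariant of the metric. It is a universal polynomial in
$g^{-1}$ and in the derivatives of $\ph$ of order at least $3$, and each of its
monomials has excess $2k$. The Szeg\H o log term of the metric is zero if and
only if $a_k=0$ for $k\ge n+1$, with $\kappa=1$. The Bergman log term is zero
if and only if $a_k=0$ for $k\ge n+2$, with $\kappa=0$. More precisely,
$V=O(\rho^j)$ is equivalent to the first $j$ of these equations
\cite{LT,EXX1,EXX2}.

Next consider a hypersurface
\[
\Sigma:\ v=\ph(z,\bar z,u),\qquad z\in\C^n,\quad w=u+iv,
\]
with the domain on the side $v>\ph$. Put $x=(\Re z,\Im z,u)$. The contact
distribution is spanned by the real and imaginary parts of
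\[
Z_j=\pa_{z_j}+\frac{i\ph_{z_j}}{1-i\ph_u}\,\pa_u .
\]
We call its vectors \emph{horizontal}. Let $\mathcal R$ be the ring of real
polynomials in the derivatives $\ph_I=\pa_x^I\ph$, with $1+\ph_u^2$ and the
determinant of the Levi matrix inverted. It is a differential ring under the
total derivatives. We call $\ph$ \emph{normalized} if
\[
\ph=|z|^2+F,\qquad
F\sim\sum_{|\alpha|+|\beta|+2r\ge3}F_{\alpha\beta r}\,z^\alpha\bar z^\beta u^r .
\]

We use the following standard description of the singularity; see
\cite{F2,BdM,Gr}, and \cite{HKN,HK} for the Szeg\H o kernel. For normalized
$\ph$, up to a constant factor and a smooth function,
\begin{equation}\label{e:feff}
B(0,iv)\sim\sum_{k\ge0}c_k(F)\int_1^\infty e^{-mv}m^{n+1-k}\,dm,
\qquad v\downarrow0 ,
\end{equation}
where the $c_k$ are universal polynomials in the $F_{\alpha\beta r}$. For the
invariant Szeg\H o kernel the exponent is $n-k$. By the transformation law of
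the kernel, $c_k$ is $U(n)$-invariant, and it is homogeneous of degree $2k$
when $F_{\alpha\beta r}$ has degree $|\alpha|+|\beta|+2r-2$.

If $F$ does not depend on $u$, then $\Sigma$ is locally a circle bundle, and
Fefferman's measure is $(\det g)^{1/(n+2)}$ times Lebesgue measure in $x$.
Fourier transformation in $u$ turns \eqref{e:feff} into \eqref{e:tyz}. Hence
$c_k(F)=a_k[\ph](0)$ in this case.

Let $\Gamma$ be the group of maps
\[
(z,w)\mapsto(Az+b,\ \lambda w+P(z)),\qquad \deg P\le2 .
\]
Given the point of $\Sigma$ over $x$, there is an element of $\Gamma$ with
$\lambda=(1+i\ph_u(x))^{-1}$ which sends this point to $0$ and $\Sigma$ to a
normalized hypersurface $v=|z|^2+F^x$. It is unique up to $U(n)$. Define
\[
A_k[\ph](x)=c_k(F^x).
\]
A $U(n)$-invariant polynomial is a sum of complete contractions, so
$A_k\in\mathcal R$. Two normalizations in $\Gamma$ differ by a unitary map and
a dilation. Therefore a change of coordinates in $\Gamma$ multiplies $A_k$ by a
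nonvanishing factor.

The terms of \eqref{e:feff} with a negative power of $m$ are the logarithmic
ones. It follows that $V=O(\rho^j)$ along $\Sigma$ if and only if the first $j$
of the equations
\[
A_k[\ph]=0,\qquad k\ge n+2\quad(\text{resp. }k\ge n+1),
\]
hold for the Bergman (resp.\ Szeg\H o) kernel.

In the K\"ahler case we delete the variable $u$, put $A_k=a_k$, and call every
vector horizontal. In all cases, zero log term implies $A_k=0$ for $k\ge n+2$.

\section{The top order terms}\label{s:top}

Let $\kk$ be a real closed field containing $\R$. Until \S\ref{s:main} the
reader may take $\kk=\R$. We write $O(j)$ for a formal power series in $x$
which vanishes to order at least $j$, all variables having degree one. For a
normalized $\ph\in\kk[[x]]$, expand
\[
A_k[\ph+\psi]=A_k[\ph]+L_k\psi+Q_k(\psi)+\cdots
\]
according to the degree in $\psi$.

\begin{lemma}\label{l:top}
The term of degree $e$ contains at most $2k+2e$ derivatives of $\psi$ in total.
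Consider the terms of $L_k$ with $2k+2$ derivatives and those of $Q_k$ with
$2k+4$ derivatives, with their coefficients frozen at the origin. They contain
no $u$-derivative, and they are the linear and the quadratic terms of
$a_k[|z|^2+\psi]$.
\end{lemma}

{\bf Proof.} In the K\"ahler case this is clear, because every monomial of
$a_k$ has excess $2k$. For a hypersurface we follow the normalization at $x$
step by step.

First comes an affine map, depending on the $1$-jet of $\ph$, which makes the
tangent plane equal to $\{v=0\}$. By implicit differentiation, a derivative of
order $j\ge2$ of the new graph function is a sum of products of derivatives of
$\ph$ of orders $j_i\ge2$ with $\sum(j_i-1)=j-1$. Their coefficients depend on
the $1$-jet. Only the term with one factor has excess $j-2$, and the others
have smaller excess. Next comes a linear map in $z$, which depends on the Levi
matrix. Last comes $w\mapsto w+P(z)$ with $P$ quadratic. For $j\ge3$ it changes
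a derivative of order $j$ by derivatives of lower order, with coefficients
depending on the $2$-jet.

Thus $F^x_{\alpha\beta r}$ has excess at most $|\alpha|+|\beta|+r-2$, which is
its degree minus $r$. So $A_k$ has excess at most $2k$, and this proves the
first claim. The part of excess exactly $2k$ comes from the $F^x_{\alpha\beta0}$
alone. It is made of derivatives of $\ph$ in the directions $Z_j,\bar Z_j$,
contracted by the inverse Levi matrix, with coefficients depending on the
$1$-jet.

A term of degree $e$ with $2k+2e$ derivatives must come from this part. Every
factor of order at least $3$ must have been replaced by a derivative of $\psi$,
and every other factor of $\psi$ must be a second derivative coming from the
Levi matrix. At the origin $d\ph=0$, so $Z_j=\pa_{z_j}$ and the Levi matrix is
$(\ph_{j\bar l})=I$. Hence these terms are the same as for $\ph=|z|^2$ and
$\psi$ independent of $u$. In that case $A_k=a_k$. \qed

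\medskip

Let $\Delta=\sum\pa_j\bar\pa_j$ be the flat Laplacian in $z$. A polynomial
$\Phi(\Delta_1,\Delta_2,s,t)$ defines a quadratic differential operator
$\Phi(f,f)$, in which $\Delta_1$ and $\Delta_2$ are the Laplacians of the first
and the second factor, and
\[
s=\sum_j\pa_j\otimes\bar\pa_j,\qquad t=\sum_j\bar\pa_j\otimes\pa_j .
\]
Put $X=\Delta_1+\Delta_2+s+t$. Then $(X\Phi)(f,f)=\Delta\big(\Phi(f,f)\big)$.
For an indeterminate $Y$, define
\[
\mathcal D=(1-\kappa\Delta_1\pa_Y)(1-\kappa\Delta_2\pa_Y),\qquad
g_K(Y)=\mathcal D\,Y^K .
\]

\begin{prop}\label{p:var}
Let $k\ge1$ and $K=k+2$. Then
\[
K!\,a_k[|z|^2+f]=\gamma_K\Delta^{K-1}f+\tfrac12G_K(f,f)
+(\text{terms of degree}\ge3\text{ in }f),
\]
where $\gamma_K=K\big(1-\kappa(K-1)\big)$ and
\[
G_K=g_K(X-s)+g_K(X-t)-g_K(X)+\kappa K(K-1)\,st\,X^{K-2}+R_K .
\]
Here $R_K$ is a homogeneous polynomial of degree $K$ in $\Delta_1,\Delta_2$
alone.
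\end{prop}

{\bf Proof.} The $a_k$ are given by the formal Laplace expansion
\cite{En,BBS}, so we may compute with formal series in $f$ and $\hbar=1/m$. The
weight is $e^{-m|z|^2-\eta}$, where
\[
\eta=mf-\kappa\log\det(I+f_{j\bar l})
=(m-\kappa\Delta)f+\tfrac\kappa2\,st(f,f)+\cdots .
\]
Let $T_h$ be the Toeplitz operator with symbol $h$ on the Fock space of weight
$e^{-m|z|^2}$. For an operator $T$ on this space, let $\varsigma(T)$ be its
kernel on the diagonal divided by the Fock kernel. Then $B_m$ is the Fock
kernel times $\varsigma(T_{e^{-\eta}}^{-1})$.

If $h=e^{a\cdot z+b\cdot\bar z}$, then $T_h=e^{\hbar\,b\cdot\pa}\circ
e^{a\cdot z}$. Moving all derivatives to the right gives the classical formulas
\[
\varsigma(T_h)=e^{\hbar\Delta}h,\qquad
\varsigma(T_h^2)=\tfrac12e^{\hbar(\Delta_1+\Delta_2)}
(e^{\hbar s}+e^{\hbar t})(h,h),
\]
first for sums of exponentials and hence for all $h$. Since
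$T_{e^{-\eta}}^{-1}=1+T_\eta-\frac12T_{\eta^2}+T_\eta^2+\cdots$, we obtain
\[
\log\varsigma(T_{e^{-\eta}}^{-1})=e^{\hbar\Delta}\eta
-\tfrac12e^{\hbar(\Delta_1+\Delta_2)}(e^{\hbar s}-1)(e^{\hbar t}-1)(\eta,\eta)
+\cdots .
\]
The linear term in $f$ is $(m-\kappa\Delta)e^{\hbar\Delta}f$. Twice the
quadratic term is
\[
\kappa\,st\,e^{\hbar X}-(m-\kappa\Delta_1)(m-\kappa\Delta_2)
\big(e^{\hbar X}-e^{\hbar(X-s)}-e^{\hbar(X-t)}
+e^{\hbar(\Delta_1+\Delta_2)}\big).
\]
The coefficient of $\hbar^k$ in $(m-\kappa\Delta_1)(m-\kappa\Delta_2)e^{\hbar Y}$
is $g_K(Y)/K!$. By \eqref{e:tyz}, the series $\log\sum a_k\hbar^k$ is the part of
$\log\varsigma(T_{e^{-\eta}}^{-1})$ with positive powers of $\hbar$.
Exponentiation adds half the square of the linear term, which involves only
$\Delta_1$ and $\Delta_2$. We put it into $R_K$, together with
$-g_K(\Delta_1+\Delta_2)$. \qed

\medskip

For $\kappa=1$ the linear term is the one found in \cite[\S3]{LT}. Note that
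$\gamma_K\ne0$ for $K\ge n+4$.

\section{A combinatorial obstruction}\label{s:comb}

Fix $K_0=2n+7$. The goal of this section is the following statement.

\begin{prop}\label{p:comb}
There is an integer $N_0=N_0(n)\ge K_0+3$ with the following property. Let
$f=\sum f_{pq}$ be a real homogeneous polynomial in $(z,\bar z)$ over $\kk$, of
degree $N\ge N_0$. Suppose that $f_{pq}=0$ whenever $\min(p,q)\le1$, and that
$\Delta^{n+3}f=0$. Define the constants
\[
e_K=\Delta^{N-K}G_K(f,f).
\]
If $e_K/\gamma_K$ is the same for $K=K_0,\dots,K_0+3$, then $f=0$.
\end{prop}

We first evaluate such constants. Write $(a)_r=a(a-1)\cdots(a-r+1)$. For a
triple $(i,p,q)$ of nonnegative integers, let $\Phi\mapsto\Phi^\flat$ be the
linear map given by
\[
(\Delta_1^a\Delta_2^b\,s^c\,t^e)^\flat=(i)_a(i)_b(p)_c(q)_e .
\]
Put $\|\sum c_{\alpha\beta}z^\alpha\bar z^\beta\|^2=
\sum\alpha!\,\beta!\,|c_{\alpha\beta}|^2$.

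\begin{lemma}\label{l:urn}
If $f$ is real and homogeneous of degree $N$, and $\Phi$ is homogeneous of
degree $d\le N$, then
\[
\Delta^{N-d}\Phi(f,f)=(N-d)!\sum_{2i+p+q=N}w_{ipq}\,\Phi^\flat,\qquad
w_{ipq}=\frac{\|\Delta^if_{p+i,q+i}\|^2}{(i!)^2}\ge0 .
\]
\end{lemma}

{\bf Proof.} The left side is $(X^{N-d}\Phi)(f,f)$. A monomial of degree $N$
gives zero unless it differentiates each factor exactly $N$ times, that is,
unless it has the form $\Delta_1^i\Delta_2^is^pt^q$. Since $f$ is real, this
monomial gives
\[
\sum_{|\alpha|=p,\,|\beta|=q}\frac{p!\,q!}{\alpha!\,\beta!}\,
|\pa^\alpha\bar\pa^\beta\Delta^if|^2=p!\,q!\,\|\Delta^if_{p+i,q+i}\|^2 .
\]
By the multinomial theorem, its coefficient in $X^{N-d}\Phi$ is
$(N-d)!\,\Phi^\flat/(i!\,i!\,p!\,q!)$. \qed

\medskip

{\bf Proof of Proposition \ref{p:comb}.} Since $\Delta^{n+3}f=0$, only triples
with $i\le n+2$ occur. For the same reason $R_K(f,f)=0$ when $K\ge K_0$, and we
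drop this term.

\emph{Step 1: the components $f_{pq}$ with $p,q\ge3$ vanish.} Let $K=K_0$. As
$\gamma_K$ is a polynomial in $K$ of degree at most two, the hypothesis gives
\[
0=e_{K+3}-3e_{K+2}+3e_{K+1}-e_K=\Delta^{N-K-3}\Phi(f,f),
\]
where $\Phi=G_{K+3}-3XG_{K+2}+3X^2G_{K+1}-X^3G_K$. This operation annihilates
$K(K-1)\,st\,X^{K-2}$. It sends $g_K(Y)$ to $\mathcal D[Y^K(Y-X)^3]$, which
vanishes at $Y=X$. Hence $\Phi=-V_s-V_t$, where, with $Y=X-t$,
\begin{align*}
V_t={}&Y^Kt^3-\kappa(\Delta_1+\Delta_2)\big(KY^{K-1}t^3-3Y^Kt^2\big)\\
&+\kappa^2\Delta_1\Delta_2\big(K(K-1)Y^{K-2}t^3-6KY^{K-1}t^2+6Y^Kt\big),
\end{align*}
and $V_s$ is obtained by exchanging $s$ and $t$.

We have $Y=\Delta_1+\Delta_2+s$. Put $y=2i+p$. Vandermonde's identity gives
\[
(Y^r)^\flat=(y)_r,\qquad(\Delta_1Y^r)^\flat=(\Delta_2Y^r)^\flat=i\,(y-1)_r,
\qquad(\Delta_1\Delta_2Y^r)^\flat=i^2(y-2)_r .
\]
Therefore
\begin{align*}
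V_t^\flat={}&(q)_3\big[(y)_K-2\kappa iK(y-1)_{K-1}
+\kappa^2i^2K(K-1)(y-2)_{K-2}\big]\\
&+6\kappa i\,(q)_2\big[(y-1)_K-\kappa iK(y-2)_{K-1}\big]
+6\kappa^2i^2q\,(y-2)_K .
\end{align*}
The two brackets and $(y-2)_K$ are monic polynomials of degree $K$ in $y$. Let
\[
\theta(i,q)=(q)_3+6\kappa i\,(q)_2+6\kappa^2i^2q\ge0 .
\]
Since $i$ is bounded, there are $y_0$ and $C$, depending only on $n$, such that
\[
V_t^\flat=0\ \text{ if }y<K,\qquad
|V_t^\flat|\le CN^3\ \text{ if }y<y_0,\qquad
V_t^\flat\ge\tfrac12y^K\theta(i,q)\ \text{ if }y\ge y_0 .
\]
The same holds for $V_s^\flat$ with $p$ and $q$ exchanged.

By symmetry assume $p\le q$. Then $2i+q\ge N/2$, so for large $N$
\[
V_s^\flat\ge\tfrac12(N/2)^K\theta(i,p).
\]
The number $V_t^\flat$ can be negative only if $K\le y<y_0$. In that case
$p\ge K-2(n+2)=3$, so $\theta(i,p)\ge6$. Since $K>3$, the term $V_s^\flat$ then
dominates for large $N$. We conclude that $V_s^\flat+V_t^\flat\ge0$ for every
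triple, with strict inequality when $\theta(i,\min(p,q))>0$.

By Lemma \ref{l:urn}, $w_{ipq}=0$ for all triples with strict inequality.
Taking $i=0$ we get $f_{pq}=0$ for $p,q\ge3$. Thus $f=f_{N-2,2}+f_{2,N-2}$. If
$\kappa>0$, taking $i=1$ we also get $\Delta f=0$.

\emph{Step 2: $f_{N-2,2}=0$.} The only triples left have
$(i,q)=(0,2)$, $(1,1)$ or $(2,0)$, or are obtained from these by exchanging $p$
and $q$. As $G_K$ is symmetric in $s$ and $t$, the exchanged triples make the
same contribution. For $\Phi$ homogeneous of degree $d$, put
$\langle\Phi\rangle=(N-d)!\,\Phi^\flat/N!$. Then
$\langle X\Phi\rangle=\langle\Phi\rangle$, so we may set $X=1$ inside the
brackets. The term $g_K(X-s)$ has degree $K>4\ge2i+q$ in $\Delta_1,\Delta_2,t$,
so it contributes nothing.

If $q=0$, we may set $t=0$, and $\langle G_K\rangle=0$. The triple with
$(i,q)=(1,1)$ has nonzero weight only when $\kappa=0$. There we may set
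$t^2=0$, and $\langle G_K\rangle=-K\langle t\rangle=-\gamma_K\langle t\rangle$.
If $(i,q)=(0,2)$, we may set $\Delta_1=\Delta_2=0$, $s=1-t$ and $t^3=0$. Then
\[
\langle G_K\rangle=\big\langle(1-t)^K-1+\kappa K(K-1)(t-t^2)\big\rangle
=-\gamma_K\langle t\rangle+(\tfrac12-\kappa)K(K-1)\langle t^2\rangle ,
\]
and $\langle t^2\rangle=2/(N(N-1))$. Summing, we find
\[
e_K=c\,\gamma_K+2\,(N-2)!\,(1-2\kappa)\,K(K-1)\,\|f_{N-2,2}\|^2 ,
\]
where $c$ does not depend on $K$. Now $\kappa\ne\frac12$, and
$K(K-1)/\gamma_K$ takes different values at different $K$. Hence
$f_{N-2,2}=0$, and $f=0$. \qed

\section{The elimination of the linear terms}\label{s:elim}

Let $D$ be the ring of linear differential operators with coefficients in
$\kk[[x]]$, filtered by the order. The ring $\gr D=\kk[[x]][\xi]$ is a
Noetherian domain. We write $\sigma$ for the principal symbol. The following
lemma is a form of the Artin--Rees lemma.

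\begin{lemma}\label{l:ore}
Let $L,P_1,\dots,P_r\in D$ with $L\ne0$. Then there are an integer $p$ and
operators $W,W_1,\dots,W_r\in D$ such that
\[
\sigma(W)=\sigma(L)^p,\qquad WP_j=W_jL\quad(1\le j\le r).
\]
\end{lemma}

{\bf Proof.} Let $\lambda=\ord L$. Give $E=(D/DL)^r$ the quotient filtration
$E_j$. Since $LP=PL+[L,P]$, we have $LE_j\subset E_{j+\lambda-1}$. Let
$e\in E_a$ be the class of $(P_1,\dots,P_r)$.

Give the submodule $De$ the induced filtration. Its graded module is a
submodule of $\gr E$, so it is generated by the classes of finitely many
elements $B_ie\in E_{d_i}$. By induction on $j$, we have
$De\cap E_j=\sum_iD_{j-d_i}B_ie$. Hence $De\cap E_j\subset D_{j+c}\,e$ for all
$j$, with a fixed $c$.

Now $L^pe\in E_{a+p\lambda-p}$. If $p>a+c$, it follows that $L^pe=Be$ with
$\ord B<p\lambda$. Then $W=L^p-B$ annihilates $e$. \qed

\begin{prop}\label{p:key}
Let $\ph\in\kk[[x]]$ be normalized. There is an integer $N_1$, depending on
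$\ph$, with the following property. Let $\psi,\chi\in\kk[[x]]$ and
$\psi=f+O(N+1)$, where $f\ne0$ is homogeneous of degree $N$ and contains only
monomials $z^\alpha\bar z^\beta u^r$ with $|\alpha|,|\beta|\ge2$. Suppose that
\begin{align}
L_{n+2}\psi&=O(N-2n-5),\label{e:lin}\\
L_k\chi+Q_k(\psi)&=O(2N-2k-3)\qquad(K_0\le k+2\le K_0+3).\label{e:quad}
\end{align}
Then the degree of $f$ in $(z,\bar z)$ is less than $N_1$.
\end{prop}

{\bf Proof.} For $K=k+2$, put $P_K=K!\,L_k/\gamma_K$ and
$q_K=K!\,Q_k(\psi)/\gamma_K$. By Lemma \ref{l:top} and Proposition
\ref{p:var}, the operator $P_K$ has order $2K-2$, its principal part at the
origin is $\Delta^{K-1}$, and
\[
q_K=\frac{G_K(f,f)}{2\gamma_K}+O(2N-2K+1).
\]
Apply Lemma \ref{l:ore} to $L=P_{K_0}$ and to $P_K$, $K_0<K\le K_0+3$. We get
$WP_K=W_KP_{K_0}$. Put $b=p(K_0-1)$. Then $W$ has order $2b$, with principal
part $\Delta^b$ at the origin. Symbols multiply, so $W_K$ has order
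$2(b+K-K_0)$, with principal part $\Delta^{b+K-K_0}$ at the origin.

Let $N_1=\max(N_0,\ b+K_0+3,\ 2n+6)$, and let $N'\le N$ be the degree of $f$ in
$(z,\bar z)$. Suppose that $N'\ge N_1$. Apply $W$ to equation \eqref{e:quad} of
index $K$, apply $W_K$ to the one of index $K_0$, and subtract. The unknown
$\chi$ disappears, and we are left with
\[
Wq_K-W_Kq_{K_0}=O(2N-2K-2b+1).
\]
The part of degree $2N-2K-2b$ of this identity is
\begin{equation}\label{e:lead}
\gamma_K^{-1}\Delta^bG_K(f,f)=
\gamma_{K_0}^{-1}\Delta^{b+K-K_0}G_{K_0}(f,f).
\end{equation}
Likewise, the part of degree $N-2n-6$ of \eqref{e:lin} is $\Delta^{n+3}f=0$.

Neither identity contains a $u$-derivative. Write
$f=u^{N-N'}f_0+(\text{higher powers of }u)$, where $f_0\neq0$ is homogeneous of
degree $N'$ in $(z,\bar z)$. Taking the lowest power of $u$, we see that both
identities hold for $f_0$. Applying $\Delta^{N'-K-b}$ to \eqref{e:lead} shows
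that $f_0$ satisfies the hypotheses of Proposition \ref{p:comb}. So $f_0=0$,
which is a contradiction. \qed

\section{The case of circle bundles}\label{s:circle}

By Lemma \ref{l:top} and Proposition \ref{p:var}, the equation $a_{n+2}[\ph]=0$
is elliptic; for $\kappa=1$ this is due to Lu and Tian. The equation is
analytic in the jets of $\ph$, so its smooth solutions are real analytic
\cite{Mo}.

\medskip

{\bf Proof of Theorem \ref{t:circle}.} Let $N_1$ be given by Proposition
\ref{p:key} for $\ph$. Suppose that $\psi=\ph'-\ph$ is not zero. By analyticity
it has a leading homogeneous part $f\neq 0$, of some degree $N\ge4$. All
components of $f$ have bidegree $(p,q)$ with $p,q\ge2$. For $k\ge n+2$ we have
$a_k[\ph+\psi]=a_k[\ph]=0$. By Lemma \ref{l:top},
\[
Q_k(\psi)=O(2N-2k-4),\qquad L_k\psi+Q_k(\psi)=O(3N-2k-6).
\]
Since $N\ge3$, this gives \eqref{e:lin}, and \eqref{e:quad} with $\chi=\psi$.
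Thus $N<N_1$. In other words, $\ph'-\ph=O(|z|^{N_1})$ implies $\ph'=\ph$. \qed

\medskip

{\bf Proof of Corollary \ref{c:LT}.} The complex space forms have zero log term
for both kernels \cite[Corollary 4]{EXX2}. Rescaling a metric multiplies each
$a_k$ by a constant, and up to scale there are three space forms. Let $N(n)$ be
the largest of the corresponding integers of Theorem \ref{t:circle}.

The curvature tensor and its covariant derivatives of order at most $j$ at a
point determine the Bochner form to order $j+4$. Hence $\omega$ agrees with a
space form near the given point. By analyticity, its holomorphic sectional
curvature is constant on $\cp$. As $\cp$ is compact and simply connected,
$\omega$ is holomorphically isometric to a multiple of $\omega_{FS}$. The
multiple is $1$ because the volumes agree. \qed

\begin{rem}
The proof of Theorem \ref{t:circle} also applies to hypersurfaces with zero log
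term in Chern--Moser form, $v=|z|^2+\sum F_{pq}(z,\bar z,u)$. It shows that
such a normal form is determined, among those with zero log term, by the series
$F_{pq}$ with $p+q<N_1$. These are still infinitely many coefficients, because
they depend on $u$. Removing this dependence is the task of the next section.
\end{rem}

\section{The proof of the main theorem}\label{s:main}

We give the proof for hypersurfaces, and indicate the changes for K\"ahler
metrics at the end. We use two general theorems.

The first is the theorem of Ritt and Raudenbush \cite[Chapter III]{Ko}. Every
radical differential ideal of $\mathcal R$ is the radical of a finitely
generated differential ideal, and is a finite intersection of prime
differential ideals.

The second is Gabber's theorem \cite{Ga}. Let $E$ be a module with a good
filtration over a filtered $\mathbb Q$-algebra whose graded ring is commutative
and Noetherian. Then the radical of the annihilator of $\gr E$ is closed under
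the Poisson bracket.

Part (2) of Theorem \ref{t:main} follows from the first theorem. Indeed, among
the $A_k$ which define the vanishing of the log term, there are finitely many
such that a power of any other lies in the differential ideal they generate.
The rest of the section is devoted to part (1).

Let $\mathcal S$ be the set of infinite jets $(\ph_I(0))$ of smooth germs with
zero log term. Let $\mathfrak J\subset\mathcal R$ be the ideal of the elements
which vanish on $\mathcal S$. It is radical and contains $A_k$ for $k\ge n+2$.
It is a differential ideal, because the base point of a germ can be moved.
Write $\mathfrak J$ as an irredundant finite intersection of prime differential
ideals. Then $\mathcal S$ is the union of the sets $\mathcal S_\fp$ on which
these primes $\fp$ vanish. It is enough to treat one of them.

Let $\mathcal F$ be the fraction field of $\mathcal R/\fp$. Choose
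$\pi\notin\fp$ which lies in all the other primes. If $P\notin\fp$, then
$P\pi\notin\mathfrak J$, so $P$ is nonzero at some point of $\mathcal S_\fp$.
Since $\fp$ is prime, there is an ultrafilter on $\mathcal S_\fp$ which contains
all the sets $\{P\ne0\}$, $P\notin\fp$. Evaluation embeds $\mathcal F$ in the
corresponding ultrapower $\kk$ of $\R$. This is a real closed field in which
the Levi matrix is positive definite. The series
\[
\ph=\sum_I\ph_I\,x^I/I!\ \in\kk[[x]]
\]
is a formal solution of all the equations in $\fp$. We call it the generic
solution.

Let $\Omega$ be the space of K\"ahler differentials of $\mathcal F$ over $\R$.
It is a module over the ring $D_{\mathcal F}$ of differential operators with
coefficients in $\mathcal F$, generated by $d\ph$. We filter it by the spans
$\Omega_j$ of the $d\ph_I$ with $|I|\le j$. Let
\[
\mathcal T=\operatorname{Hom}_{\mathcal F}(\Omega,\kk)
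\]
be the space of $\R$-derivations $\delta:\mathcal F\to\kk$. We identify $\delta$
with the series $\psi=\sum\delta(\ph_I)x^I/I!$.

The advantage of the generic solution is that it is unobstructed. Since
$\mathcal F$ is separable over $\R$, every $\delta$ extends to a homomorphism
$\mathcal F\to\kk[\eps]/(\eps^3)$. So for every $\psi\in\mathcal T$ there is
$\chi\in\kk[[x]]$ such that
\begin{equation}\label{e:second}
A_k[\ph+\eps\psi+\eps^2\chi]\equiv0\pmod{\eps^3},\qquad k\ge n+2 .
\end{equation}

Next we separate the deformations which come from changes of coordinates. A
holomorphic vector field $H=h_0\pa_w+\sum h_j\pa_{z_j}$ deforms the graph in the
direction
\begin{equation}\label{e:gauge}
\psi_H=\Im h_0-\ph_u\Re h_0-2\Re\sum_{j=1}^n\ph_{z_j}h_j ,
\end{equation}
where the $h_j$ are evaluated at $(z,u+i\ph)$.

\begin{lemma}\label{l:gauge}
The series $\psi_H$, for formal holomorphic vector fields $H$ with coefficients
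in $\kk(i)$, form a subspace $\mathcal T_0$ of $\mathcal T$. It is the
annihilator of a $D_{\mathcal F}$-submodule $\mathcal N\subset\Omega$.
\end{lemma}

{\bf Proof.} Let $\mathcal G$ be the free $\mathcal R$-module whose basis
consists of symbols for the real and imaginary parts of all the complex
derivatives of $h_0,\dots,h_n$ at $(z,u+i\ph)$. The total derivatives act on
$\mathcal G$ by the chain rule. The rule $d\ph_I\mapsto\pa^I\psi_H$ defines a
linear map $\tau$ from the differentials of $\mathcal R$ to $\mathcal G$, which
commutes with the total derivatives.

The flow of a polynomial vector field preserves the class of germs with zero
log term. Hence $\tau(dP)\in\mathfrak J\mathcal G$ for $P\in\mathfrak J$. If
$P\in\fp$, we apply this to $P\pi$ and get $\tau(dP)\in\fp\mathcal G$. So
$\tau$ induces a $D_{\mathcal F}$-linear map
$\Omega\to\mathcal F\otimes\mathcal G$. Let $\mathcal N$ be its kernel. The
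functionals on $\Omega$ which vanish on $\mathcal N$ are those which factor
through $\mathcal F\otimes\mathcal G$, and these are the $\psi_H$. \qed

\begin{lemma}\label{l:hor}
There is an integer $N_1$ with the following property. If $\psi\in\mathcal T$
and $\psi=O(N)$ with $N\ge1$, then there is $\psi_H=O(N)$ such that the part of
degree $N$ of $\psi-\psi_H$ is annihilated by every product of $N_1$
derivatives along vectors which are horizontal at the origin.
\end{lemma}

{\bf Proof.} Normalize $\ph$ by an element of $\Gamma$ with coefficients in
$\kk(i)$. This preserves \eqref{e:second} and the space $\mathcal T_0$. It
multiplies first order deformations by a unit and composes them with a formal
change of the coordinates $x$. It therefore preserves orders of vanishing, and
acts on leading parts by a constant factor and a linear substitution which
respects the horizontal vectors. So we may assume that $\ph$ is normalized.

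Then $\ph=O(2)$ and $\ph_{z_j}=\bar z_j+b_ju+O(2)$ for some constants $b_j$. In
\eqref{e:gauge} take $h_0$ homogeneous of degree $N$, and $h_1,\dots,h_n$
homogeneous of degree $N-1$. We get
\[
\psi_H=\Im h_0(z,u)-2\Re\sum_j(\bar z_j+b_ju)\,h_j(z,u)+O(N+1).
\]
In this way we obtain every real polynomial of degree $N$ whose monomials
$z^\alpha\bar z^\beta u^r$ satisfy $\min(|\alpha|,|\beta|)\le1$. We can
therefore choose $H$ so that the part $f$ of degree $N$ of $\psi-\psi_H$ has no
such monomials.

Since $\psi-\psi_H\in\mathcal T$, equation \eqref{e:second} holds for it with
some $\chi$. The coefficients of $\eps$ and $\eps^2$ give \eqref{e:lin} and
\eqref{e:quad}, with zero right hand sides. By Proposition \ref{p:key}, either
$f=0$ or its degree in $(z,\bar z)$ is less than $N_1$. \qed

\begin{prop}\label{p:fin}
$\mathcal N$ is finite dimensional over $\mathcal F$.
\end{prop}

{\bf Proof.} Give $\mathcal N$ the filtration induced from $\Omega$. Then
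$\gr\mathcal N$ is a submodule of the cyclic module $\gr\Omega$, so it is
finitely generated over $\gr D_{\mathcal F}=\mathcal F[\xi]$.

Let $Z\in D_{\mathcal F}$ be the real or imaginary part of one of the $Z_j$.
Let $\beta\in\mathcal N\cap\Omega_j$, and put $\beta'=Z^{N_1}\beta$ and
$N=j+N_1$. We claim that $\beta'\in\Omega_{N-1}$. By duality it is enough to
show that $\beta'$ vanishes on every $\psi\in\mathcal T$ with $\psi=O(N)$.

Since $\beta'\in\mathcal N$, we may replace $\psi$ by $\psi-\psi_H$, with $H$ as
in Lemma \ref{l:hor}. The value of $\beta'$ on this series is obtained by
applying to its part of degree $N$ a constant coefficient operator, which
contains $N_1$ horizontal derivatives as a factor. So the value is zero, and
the claim follows.

Thus $\sigma(Z)$ lies in the radical of the annihilator of $\gr\mathcal N$. By
Gabber's theorem, so does $\sigma([Z,Z'])$ for any two such fields. The Levi
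form is nondegenerate, so these fields and their brackets span all directions.
Hence a power of each $\xi_j$ annihilates $\gr\mathcal N$, and $\gr\mathcal N$
is finite dimensional. \qed

\medskip

{\bf Proof of Theorem \ref{t:main}(1).} In the Chern--Moser normal form we allow
the Levi form at the origin to be any positive Hermitian form. After the
preliminary affine and quadratic changes of $w$, there is a unique formal
normalizing map with trivial initial data \cite[\S2]{CM}. Call the resulting
normal form $\nu(\ph)$. It is found by solving linear equations recursively,
and its coefficients belong to $\mathcal R$. A series in normal form is left
unchanged.

The initial data involve only the $2$-jet of the map. By uniqueness, $\nu$ does
not change when the hypersurface is moved by a map which agrees with the
identity to second order at the base point. Hence, for every coefficient $c$ of
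$\nu$, the differential $dc\in\Omega$ vanishes on $\psi_H$ whenever $H$
vanishes to third order.

The $2$-jets of holomorphic vector fields in $\C^{n+1}$ depend on
$(n+1)(n+2)(n+3)$ real parameters. By Lemma \ref{l:gauge} and Proposition
\ref{p:fin}, the $dc$ all vanish on a subspace of $\mathcal T$ of codimension
at most
\[
d_\fp=\dim_{\mathcal F}\mathcal N+(n+1)(n+2)(n+3)<\infty .
\]
So they span a subspace of $\Omega$ of dimension at most $d_\fp$. In
characteristic zero, this means that the coefficients of $\nu$ generate a
subfield of $\mathcal F$ of transcendence degree at most $d_\fp$ over $\R$.

For each $r$, the polynomial relations which hold in $\mathcal F$ among the
coefficients of order at most $r$ therefore define an algebraic set of
dimension at most $d_\fp$. This set contains the $r$-jet of $\nu(\ph)$ for every
$\ph\in\mathcal S_\fp$.

Finally, take any normal form of a germ with zero log term. A high order
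truncation of the normalizing map is a local biholomorphism. It produces an
element of $\mathcal S$ whose image under $\nu$ has the same $r$-jet as the
given normal form. We may thus take for $d(n)$ the largest of the finitely many
numbers $d_\fp$.

For K\"ahler metrics the proof is the same, with $u$ deleted and with
$h_0,\dots,h_n$ depending only on $z$. Then \eqref{e:gauge} describes changes
of coordinates and additions of pluriharmonic functions. Every vector is
horizontal, so Gabber's theorem is not needed. For $\nu$ we take the Bochner
form, with an arbitrary positive Hermitian quadratic part, in the coordinates
tangent to the given ones. \qed

\begin{rem}\label{r:indef}
The positivity of the Levi form was used in Lemma \ref{l:urn}, and it cannot be
dropped. Consider the indefinite potential
\[
\ph=z_1\bar z_2+z_2\bar z_1+h(z_1,\bar z_1),
\]
with $h$ arbitrary. Its derivatives of order at least three carry only the
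indices $1$ and $\bar1$, while $g^{1\bar1}=0$. So all complete contractions
vanish, and $a_k[\ph]=0$ for every $k\ge1$. In indefinite signature, therefore,
the formal equations have solutions depending on an arbitrary function.
\end{rem}

\end{document}
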